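\documentclass[aps,twocolumn,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\def\nlsm{nl$\sigma$m}
\def\ordr{\mathcal{O}}
\def\<{\langle}
\def\>{\rangle}
\def\bA{\mathbf{A}}
\def\fh{\hat{\mathsf{f}}}
\def\sL{\mathsf{L}}
\def\cD{\mathcal{D}}
\def\fp{\mathfrak{p}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{An All-Order Criterion for Flavor-Kinematics Duality in Nonlinear Sigma Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Higher-derivative amplitudes of the nonlinear sigma model (\nlsm) can exhibit flavor-kinematics duality once momenta are allowed inside the flavor numerators. Existing six-point tests of this idea are at $\ordr(p^4)$, where one operator passes. We find the complete six-point condition, to all orders in derivatives and for every irreducible symmetric coset. A 4-point amplitude has a 6-point completion with local dual numerators if and only if it is the sum of the $\ordr(p^2)$ amplitude, a Dirac-Born-Infeld term and a multiple of $stu$. The only obstruction is a conservation law of Weinberg type, and we construct the numerators whenever it is obeyed. For single insertions in the SU($N$) and SO($N$) models through $\ordr(p^8)$, the same condition is necessary and sufficient at all multiplicities.
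\end{abstract}

\maketitle

\section{Introduction}

The \nlsm\ \cite{GML,CCWZ} governs the low-energy scattering of Nambu-Goldstone bosons (NGB). At $\ordr(p^2)$ its tree amplitudes obey a duality between flavor and kinematics \cite{BCJ,ChenDu,DuFu,CheungShen}. The fate of this duality under higher-derivative corrections has been studied in three ways:

\noindent
(i) The corrections can be placed in the kinematic numerators, so that the Bern-Carrasco-Johansson (BCJ) relations remain intact. This is impossible at $\ordr(p^4)$ \cite{EHJP,CPT}. At higher orders it allows special theories such as abelian $Z$ theory \cite{CMS,BKOPT}.

\noindent
(ii) They can be placed in the flavor numerators \cite{CRYZ}. Low and Yin \cite{LY} showed that every $\ordr(p^4)$ 4-point (pt) amplitude of the SU($N$) and SO($N$) models is then dual, and asked whether this extends to more legs. Low, Rodina and Yin \cite{LRY} examined a 6-pt ansatz in the trace basis. They found no solution for generic coefficients, and a solution for one double-trace operator, which belongs to the extended Dirac-Born-Infeld (DBI) theory of Ref.~\cite{CHY}.

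\noindent
(iii) One can also demand that the corrected flavor numerators define a biadjoint scalar theory which itself factorizes. Order-by-order 6-pt computations then point to string monodromy \cite{CEH}. Related all-order constraints were recently obtained in supersymmetric gauge theory \cite{Sheng,Sung}.

In this work we solve the 6-pt problem of approach (ii) to all orders. Let $\delta_{ij}$ be the inner product of the flavors of legs $i$ and $j$, let $(s,t,u)=(s_{12},s_{23},s_{13})$, and define
\begin{equation}
M_4^{\rm DBI}=\delta_{12}\delta_{34}\,tu+\delta_{13}\delta_{24}\,st+\delta_{14}\delta_{23}\,su\ .
\end{equation}
Our main result holds for any irreducible symmetric coset $G/H$ in $D\ge4$ dimensions. {\em A 4-pt amplitude with leading term $M_4^{(2)}$ has a dual 6-pt completion if and only if}
\begin{equation}
M_4=M_4^{(2)}+\kappa\, M_4^{\rm DBI}+stu\,P\ ,
\label{eq:main}
\end{equation}
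{\em where $\kappa$ is a constant and $P$ is any $H$-invariant, Bose-symmetric power series in $s$ and $t$.} The statement is exact in the Wilson coefficients.

This goes beyond Ref.~\cite{LRY} in covering every derivative order, and cosets such as the sphere, for which a failure in the trace basis is not conclusive. It also shows that the duality is much less restrictive at higher orders than the $\ordr(p^4)$ result suggests.

Sect.~\ref{sec:basis} fixes the definitions and Sect.~\ref{sec:law} proves that Eq.~(\ref{eq:main}) is necessary. Sect.~\ref{sec:alln} constructs dual amplitudes at all multiplicities. Sect.~\ref{sec:converse} uses the simplest of them to prove sufficiency. In Sect.~\ref{sec:class} we combine these results into an all-multiplicity classification through $\ordr(p^8)$.

\section{Back to basis}
\label{sec:basis}

Let $G$ be compact, with $\mathfrak g=\mathfrak h\oplus\fp$, $[\fp,\fp]\subset\mathfrak h$ and an invariant inner product $\<\,,\>$. By irreducible we mean that $[\fp,\fp]$ acts irreducibly and nontrivially on $\fp$. This includes the SU($N$) model, based on SU($N$)$\times$SU($N$)/SU($N$), and the SO($N$) model, based on SO($N+1$)/SO($N$), for all $N\geq2$.

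Leg $i$ carries a flavor $X_i\in\fp$ and a complex null momentum $p_i$. We write $s_I=(\sum_{i\in I}p_i)^2$, set the dimensionful constants to one, and absorb a factor of $i$ so that plane waves are $e^{p\cdot x}$. Traces are normalized to reproduce $\<\,,\>$ on $\fp$.

With $U=e^{2\pi}$ and $J_\mu=U^{-1}\partial_\mu U$, the $\ordr(p^2)$ field equation is $\partial\cdot J=0$. It has a unique perturbiner solution \cite{MS}
\begin{equation}
U=1+2\sum_{i<n}\epsilon_iX_i\,e^{p_i\cdot x}+\cdots,\qquad \epsilon_i^2=0\ .
\end{equation}
For even $n$, the coefficient of $\epsilon_1\cdots\epsilon_{n-1}$ has the pole
\begin{equation}
\frac{2}{s_{1\cdots n-1}}\sum_{\sigma\in S_{n-1}}A(\sigma,n)\,X_{\sigma_1}\cdots X_{\sigma_{n-1}}\ .
\label{eq:pole}
\end{equation}
This defines the ordered amplitudes, with $A(1234)=-u$. Eq.~(\ref{eq:pole}) holds when the $X_i$ belong to any associative algebra.

It is useful to treat the cubic graphs $g$, modulo antisymmetry and the Jacobi identity, as vectors. The half-ladders ${\rm hl}(1,\sigma,n)$ form a basis \cite{DDM}, and the $\ordr(p^2)$ amplitude is the vector
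\begin{equation}
\bA_n=\sum_g g\,\frac{\mathsf n^{\rm nl}_g}{d_g}=\sum_{\sigma\in S_{n-2}}{\rm hl}(1,\sigma,n)\,A(1,\sigma,n)\ .
\end{equation}
Here $\mathsf n^{\rm nl}_g$ are the \nlsm\ kinematic numerators and $d_g$ the inverse propagators. The vector $\bA_n$ has the Adler zero. Its poles lie in channels with an odd number of legs, and each residue is obtained by gluing two lower $\bA$'s.

Denote by $[ij|k]$ the 4-pt graph $[[X_i,X_j],X_k]$, with the fourth leg as its root. Then
\begin{equation}
\bA_4=\frac13\sum_{{\rm cyc}(ijk)}(s_{jk}-s_{ik})\,[ij|k]\ ,
\label{eq:A4}
\end{equation}
and the Jacobi identity gives
\begin{equation}
\bA_4\big|_{s_{ij}=0}=s_{jk}\,[ij|k]\ .
\label{eq:A4f}
\end{equation}

A set of flavor numerators $\fh_g$ obeying antisymmetry and the Jacobi identity is a linear function $\fh$ on the space of graphs. It is {\em local} if it is polynomial in the momenta at each derivative order. As in Refs.~\cite{LY,LRY}, an amplitude is {\em dual} if
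\begin{equation}
M_n=\sum_g\frac{\fh_g\,\mathsf n^{\rm nl}_g}{d_g}=\fh(\bA_n)
\label{eq:dual}
\end{equation}
for a local $\fh$. Equivalently, $M_n$ is a combination of the $A(\sigma)$ with local coefficients. If $M_n$ is $H$-invariant and Bose symmetric, averaging makes $\fh$ invariant and relabeling symmetric. Since $\bA_4=-u[12|3]-s[13|2]$, every 4-pt amplitude that vanishes at zero momentum is dual.

A {\em completion} of $M_4$ is an invariant, Bose-symmetric 6-pt amplitude with the Adler zero, whose only singularities are simple poles with
\begin{equation}
\Res_{s_{ijk}=0}M_6=M_4\cdot M_4\ .
\label{eq:fact}
\end{equation}
The dot sums over the exchanged flavor. The 6-pt contact terms are otherwise free. For a single insertion of an operator we use the same definition at every $n$, with factorization linearized about the $\ordr(p^2)$ amplitudes.

\section{A new conservation law}
\label{sec:law}

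Consider the forward configuration $p_1+p_2=0$, in which legs $3,\dots,6$ carry ordinary 4-pt kinematics. The invariants $t_k=s_{2k}$ obey $\sum_{k=3}^6t_k=0$. In $D\ge4$ they are otherwise arbitrary and independent of $s_{34}$ and $s_{35}$. Indeed, we may choose the projection of $p_2$ on the span of $p_3,p_4,p_5$ freely, and make $p_2$ null with a transverse component.

All four $s_{12k}$ vanish here, so this configuration lies on four poles at once. We compute each residue at generic points of its own pole and then continue it to the forward configuration. By Eq.~(\ref{eq:A4f}), the $k$th residue of $\bA_6$ becomes $t_k$ times $\bA_4(3456)$, with
\begin{equation}
X_k\to[[X_1,X_2],X_k]\ .
\end{equation}
The kinematics of $\bA_4(3456)$ is the same for all $k$. By the Jacobi identity, the sum of these four replacements annihilates any graph. Therefore
\begin{equation}
\sum_{k=3}^6\frac1{t_k}\Res_{s_{12k}=0}\bA_6=0\qquad\text{at }p_1+p_2=0\ .
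\label{eq:sumrule}
\end{equation}
This is an identity among graphs, so every dual $M_6=\fh(\bA_6)$ obeys it too.

Write the forward 4-pt amplitude as
\begin{equation}
M_4\big|_{s=0}=\sum_{m\ge1}t^m\,\<F^{(m)}X_3,X_4\>\ .
\end{equation}
Each $F^{(m)}$ is an operator on $\fp$, bilinear in $X_1$ and $X_2$, and $F^{(1)}=\ad[X_1,X_2]$. Eqs.~(\ref{eq:fact}) and (\ref{eq:sumrule}) imply, separately for each $m$,
\begin{equation}
\sum_{k=3}^6t_k^{\,m-1}\,F^{(m)}\big|_k\,M_4(3456)=0\ ,
\label{eq:cons}
\end{equation}
where $|_k$ denotes the action on the flavor of leg $k$. Thus $t_k^{m-1}F^{(m)}$ must be a conserved charge. The NGB pair plays the role of the soft particle of spin $m$ in Weinberg's argument \cite{Weinberg}, and the conclusion resembles the Coleman-Mandula theorem \cite{CM}.

For $m=1$, Eq.~(\ref{eq:cons}) follows from $H$ invariance. For $m\ge2$ we take the coefficient of $s_{35}$ at lowest order in $s_{34}$ and $s_{35}$. This gives
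\begin{equation}
\sum_{k=3}^6t_k^{\,m-1}F^{(m)}\big|_k\,\mathsf R=0\ ,
\label{eq:consR}
\end{equation}
with $\mathsf R(X,Y,Z,W)=\<[[X,Y],Z],W\>$.

Let $m\ge3$. The four monomials $t_k^{m-1}$ are linearly independent on $\sum t_k=0$, because only $(t_3+t_4+t_5)^{m-1}$ contains mixed terms. Hence $\mathsf R(F^{(m)}X,\cdot,\cdot,\cdot)=0$ for all $X$. The null vectors of $\mathsf R$ form a proper invariant subspace of $\fp$, which is zero by irreducibility. So $F^{(m)}=0$.

For $m=2$, Eq.~(\ref{eq:consR}) says that $F^{(2)}|_k\mathsf R$ does not depend on $k$. Exchanging legs 3 and 4 at $s=0$ reverses the sign of $t$, so $F^{(2)}$ is a symmetric operator. Comparing the last two slots of $\mathsf R$ then shows that $F^{(2)}$ commutes with every $\ad[X,Y]$. The real and imaginary parts of $F^{(2)}$ have invariant eigenspaces, so $F^{(2)}$ is a multiple of the identity. Symmetry under $(12)\leftrightarrow(34)$ fixes this multiple to be $-\kappa\,\delta_{12}$, with $\kappa$ constant.

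We have found that the forward amplitude terminates:
\begin{equation}
M_4\big|_{s=0}=t\,\mathsf R(X_1,X_2,X_3,X_4)-\kappa\,t^2\,\delta_{12}\delta_{34}\ .
\label{eq:forward}
\end{equation}
The difference $M_4-M_4^{(2)}-\kappa M_4^{\rm DBI}$ therefore vanishes at $s=0$. By Bose symmetry it also vanishes at $t=0$ and $u=0$, so it is divisible by $stu$. This proves that Eq.~(\ref{eq:main}) is necessary.

The proof applies equally to a single insertion. In the linearized Eq.~(\ref{eq:cons}), the term containing $F^{(1)}$ vanishes by $H$ invariance, and what remains is Eq.~(\ref{eq:consR}). Moreover, we only used that $\fh$ is regular at generic forward configurations. Nonlocal numerators with this property cannot evade the result.

\section{Dualities at all multiplicities}
\label{sec:alln}

\subsection{Double-trace operators}

Let $g_{\mu\nu}=\frac14\<J_\mu,J_\nu\>$ and $T_{\mu\nu}=g_{\mu\nu}-\frac12\eta_{\mu\nu}g^\rho_\rho$. For any polynomial $h$, consider
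\begin{equation}
\mathcal L=\tfrac12\,g^\mu_\mu-\tfrac12\,T^{\mu\nu}h(\Box)\,g_{\mu\nu}\ .
\label{eq:L}
\end{equation}
We will show that the amplitudes with one insertion of the second term are
\begin{align}
M_n^{h}=\sum_{\sigma\in S_{n-1}}A(\sigma,n)\sum_{S}&\frac{h(s_S)}{|S|}\,(2p_a\cdot k_a)\nonumber\\
&\times c(\sigma_S)\,\Tr(X_{\sigma\setminus S}X_n)\ .
\label{eq:tower}
\end{align}
Here $S$ runs over the nonempty even subsets of $\{1,\dots,n-1\}$, and $\sigma_S=(a,i_1,\dots,i_r,b)$ is $S$ in the order induced by $\sigma$. The other ingredients are
\begin{equation}
c(\sigma_S)=\<X_a,[X_{i_1},[\cdots[X_{i_r},X_b]]]\>\ ,
\end{equation}
the ordered product $X_{\sigma\setminus S}$ of the remaining generators in $\sigma$, and the total momentum $k_a$ of those among them that follow $a$. The coefficients in Eq.~(\ref{eq:tower}) are local, so $M_n^h$ is dual.

For $h=1$ this is the operator of Ref.~\cite{LRY}, and coefficients of this type are known from double-trace Einstein-Yang-Mills amplitudes \cite{NPSW,DFT}. We derive the formula from the field equation to cover every coset and every $h$. The derivation promotes a flavor generator to a translation, in the spirit of Ref.~\cite{CheungMangan}.

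Write the corrected field as $U(1+\chi)$. Since $T^{\mu\nu}$ is conserved at leading order, the field equation of Eq.~(\ref{eq:L}) gives
\begin{equation}
\Box\chi+[J^\mu,\partial_\mu\chi]=2\,[h(\Box)T^{\mu\nu}]\,\partial_\mu J_\nu\ .
\label{eq:chi}
\end{equation}
Introduce two commuting copies $U_1,U_2$ of the leading solution, with generators $X_i,\tilde X_i$ and currents $J,K$. We build $T^{\mu\nu}$ from copy 2, and $J$ and $\chi$ from copy 1. The set $S$ records the legs assigned to copy 2. Only copy 2 needs to lie in the coset, while copy 1 may take values in any algebra.

Adjoin commuting operators $D_\nu$ that obey $[D_\nu,X_i]=p_{i\nu}X_i$ and commute with copy 2. Then $[D_\nu,\cdot\,]=\partial_\nu$ on the fields of copy 1. Now solve the {\em uncorrected} equation with the generators
\begin{equation}
Z_i=X_i\,\mathbf 1+\begin{pmatrix}0&(p_i\cdot D)\<\tilde X_i,\cdot\,\>&0\\0&\ad\tilde X_i&\tilde X_i\\0&0&0\end{pmatrix}.
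\end{equation}
The solution has the form
\begin{equation}
U_1\,{\rm diag}(1,{\rm Ad}\,U_2,1)\begin{pmatrix}1&\<\alpha,\cdot\,\>&\gamma\\0&1&\beta\\0&0&1\end{pmatrix}.
\end{equation}
With $\cD_\mu=\partial_\mu+[J_\mu+K_\mu,\cdot\,]$ and $\sL=\partial^\mu\cD_\mu$, its entries obey
\begin{equation}
\sL\alpha=\sL\beta=0\ ,\qquad \sL\gamma=\<\partial^\mu\alpha,\cD_\mu\beta\>\ .
\label{eq:tri}
\end{equation}

Flatness of the currents reads $\cD_\mu J_\nu=\partial_\nu J_\mu$, so $\sL J_\nu=0$, and likewise for $K$. Define $\hat D_\nu=D_\nu+\frac12J_\nu$. For any vector field $V^\nu$ built from copy 2, the product rule gives
\begin{equation}
\sL(V^\nu\hat D_\nu)=(\sL V^\nu)\hat D_\nu+\tfrac12(\cD^\mu V^\nu-\partial^\nu V^\mu)\,\partial_\mu J_\nu\ .
\label{eq:id}
\end{equation}
The right side vanishes for $V=K$. The solutions with the correct linear terms are thus
\begin{equation}
\alpha=K^\nu\hat D_\nu\ ,\qquad\beta=U_2^{-1}\delta U_2\ ,
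\end{equation}
where $\delta$ is the variation that rescales all $\tilde X_i$. It multiplies each term by $|S|$, and $\cD_\mu\beta=\delta K_\mu$. The last of Eqs.~(\ref{eq:tri}) becomes
\begin{equation}
\sL\gamma=\<\partial^\mu K^\nu,\delta K_\mu\>\hat D_\nu+\tfrac12\<K^\nu,\delta K^\mu\>\,\partial_\mu J_\nu\ .
\label{eq:gamma}
\end{equation}

Both $K_\mu$ and $\beta$ lie in $e^{-\pi}\fp\,e^{\pi}$, where $U_2=e^{2\pi}$. Hence $\<[K_\mu,K_\nu],\beta\>=0$, and $\theta_\nu=\<K_\nu,\beta\>$ satisfies
\begin{align}
\partial_\mu\theta_\nu-\partial_\nu\theta_\mu&=\<K_\nu,\delta K_\mu\>-\<K_\mu,\delta K_\nu\>\ ,\nonumber\\
\partial\cdot\theta&=\<K^\mu,\delta K_\mu\>\ .
\end{align}
Add the divergence of the first line to the gradient of the second. Using flatness, this gives $\Box\theta_\nu=2\<\partial^\mu K_\nu,\delta K_\mu\>$. Substituting $\gamma=\frac12\theta^\nu\hat D_\nu+\chi'$ in Eq.~(\ref{eq:gamma}) and applying Eq.~(\ref{eq:id}), we obtain
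\begin{equation}
\sL\chi'=\tfrac14\,\delta\<K^\mu,K^\nu\>\,\partial_\mu J_\nu=\delta T^{\mu\nu}\,\partial_\mu J_\nu\ .
\end{equation}
This is Eq.~(\ref{eq:chi}), once the terms with a given $S$ are weighted by $2h(s_S)/|S|$.

The term $\theta^\nu\hat D_\nu$ is a product of lower-point currents and has no pole in $s_{1\cdots n-1}$. The pole of $\chi'$ is therefore the upper right entry of Eq.~(\ref{eq:pole}), with $X_i\to Z_i$. Moving $D$ to the right, that entry of a product of $Z$'s is
\begin{equation}
\sum_Sc(\sigma_S)\,X_{\sigma\setminus S}\;p_a\cdot(k_a+D)\ .
\end{equation}
Odd $S$ do not contribute in a symmetric coset. Since $\chi'$ is independent of $D$, we keep the $D$-independent terms, which proves Eq.~(\ref{eq:tower}). At four points it gives $\delta_{12}\delta_{34}\,h(s)\,tu$ plus permutations.

As an example, take $n=6$, $h=1$ and $S=\{a,b\}$, and let copy 1 be free. The coefficient of $\delta_{ab}$ is a combination of 4-pt graphs on the other four legs. Applying any linear function $\Gamma$ of these graphs gives a dual amplitude $E_{ab}[\Gamma]$. In its Feynman diagrams, $a$ and $b$ meet at the inserted vertex. Its only poles are therefore
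\begin{equation}
\Res_{s_{abl}=0}E_{ab}[\Gamma]=s_{al}\,s_{bl}\,\Gamma(\bA_4)\ ,
\label{eq:E}
\end{equation}
where $\bA_4$ is evaluated on the invariants of the three legs other than $a,b,l$. This agrees with Eq.~(68) of Ref.~\cite{LRY}.

It can also be checked directly. For $(a,b)=(4,5)$ and the product $X_1X_2X_3$, the residue of $\sum_\sigma 2p_4\cdot k_4\,A(\sigma,6)$ at $s_{145}=0$ has the coefficient $-s_{14}(s_{45}+s_{14})=s_{14}s_{15}$. At the unwanted pole $s_{124}=0$ the coefficient is $-s_{24}(s_{14}+s_{24}+s_{12})=0$.

\subsection{Single-trace operators}

Let $\mathcal Z_\tau[\omega]$ be the open string disk integral of a logarithmic top form $\omega$ over the ordering $\tau$. Let $m_\tau[\omega]$ be its $\alpha'\to0$ limit, a biadjoint amplitude. We use two established facts \cite{MSS,BSS,BSST,MafraSchl}.

First, $\mathcal Z_\tau=\sum_\rho\mathcal F_\tau^{\,\rho}\,m_\rho$, summed over a basis of $(n-3)!$ orderings that contains $\tau$. The coefficients $\mathcal F_\tau^{\,\rho}=\delta_\tau^\rho+\ordr(\alpha'^2)$ are power series in $\alpha's_{ij}$.

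Second, a pole at $s_I=0$ occurs only if $I$ is consecutive in $\tau$. Its residue is the product of the two lower-point disk integrals, applied to the residue of $\omega$ where the punctures in $I$ collide.

Choose $\omega$ to be the sum of Parke-Taylor forms weighted by the local \nlsm\ numerators \cite{DuFu,CMS}, so that $m_\tau[\omega]=A(\tau)$. Then
\begin{equation}
\mathcal Z_\tau[\omega]=\sum_\rho\mathcal F_\tau^{\,\rho}\,A(\rho)
\end{equation}
is dual. Now apply the first fact to each of the two integrals in a residue. The residue becomes
\begin{equation}
\sum_{\rho_L,\rho_R}\mathcal F_{\tau_L}^{\,\rho_L}\,\mathcal F_{\tau_R}^{\,\rho_R}\,\Res_{s_I=0}A(\rho_L,\rho_R)\ .
\end{equation}
This vanishes in even channels and equals $\mathcal Z_{\tau_L}\mathcal Z_{\tau_R}$ in odd ones.

Multiply by $\Tr(X_\tau)$ and sum over cyclic orderings. The $\alpha'^0$ term is the \nlsm\ amplitude, and there is no $\alpha'^1$ term. At orders $\alpha'^2$ and $\alpha'^3$, one side of every residue is therefore uncorrected, which projects the exchanged flavor onto $\fp$. Each of these two orders thus obeys linearized factorization and defines a dual single insertion. At four points,
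\begin{equation}
\mathcal Z_{1234}=-u\,(1-\zeta_2\alpha'^2st-\zeta_3\alpha'^3stu+\cdots)\ .
\end{equation}
The two insertions have $P\propto{\rm STr}(X_1X_2X_3X_4)$, the symmetrized trace, and $P\propto M_4^{(2)}$.

\section{No other obstruction}
\label{sec:converse}

We now prove that Eq.~(\ref{eq:main}) is sufficient. It is enough to find a local $\fh$ for which $\fh(\bA_6)$ has the residues (\ref{eq:fact}). The Adler zero is inherited from $\bA_6$, and averaging restores the symmetries.

Write $M_4=B+C$, with $B=M_4^{(2)}+\kappa M_4^{\rm DBI}$ and $C=stu\,P$. We treat $B\cdot B$ first. Its $\kappa^0$ term is produced by the ordinary flavor factors, and its $\kappa^1$ term by Eq.~(\ref{eq:tower}) with $h=1$.

For the $\kappa^2$ term we use the local six-scalar numerators of dimensionally reduced Yang-Mills theory \cite{DuTeng}, whose double copy with the \nlsm\ is DBI theory \cite{CHY}. In a three-particle channel, their ordered amplitudes factorize on a scalar. The ordered four-scalar amplitude is proportional to $M_4^{\rm DBI}/(st)$, while $\bA_4$ equals $st$ times the sum of the two planar graphs with their propagators. The resulting residue is proportional to $M_4^{\rm DBI}\cdot M_4^{\rm DBI}$, as needed.

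For a channel $L|R$, let $\Pi_L$ be the product of the three two-particle invariants in $L$. The residue that remains to be produced is
\begin{equation}
\Pi_L\,r_R+\Pi_R\,r_L\ ,\qquad r_R=P_L\cdot(B+\tfrac12C)_R\ .
\label{eq:target}
\end{equation}
We construct it in three steps. All indices on a tensor below are distinct elements of $\{1,\dots,6\}$.

{\em Step 1: the charges vanish in the forward limit.} Since $B+\frac12C$ is dual at four points, for $R=\{i,j,k\}$ we can write
\begin{equation}
r_R=\frac13\sum_{{\rm cyc}(ijk)}(s_{jk}-s_{ik})\,v_{ij|k}\quad\text{on }s_{ijk}=0\ .
\label{eq:v}
\end{equation}
Here $v_{ij|k}$ is local, antisymmetric in $ij$, and has vanishing cyclic sum. We call this the Jacobi symmetry, and extend $v$ away from the pole in any way that preserves it. Define the charges
\begin{equation}
Q_{ij}=\sum_kv_{ij|k}\ .
\end{equation}

Consider the linear subspace on which $s_{ijk}=0$ for all four $k$. Momentum conservation gives
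\begin{equation}
s_{ij}=\tfrac12\sum_ks_{ijk}\ ,
\label{eq:sij}
\end{equation}
so $s_{ij}=0$ there, and the other four legs have 4-pt kinematics. By Eqs.~(\ref{eq:A4f}) and (\ref{eq:forward}), on this subspace
\begin{equation}
Q_{ij}=\sum_k\big(\ad[X_i,X_j]-\kappa\,\delta_{ij}\,s_{jk}\big)\big|_k\,P=0\ .
\end{equation}
The first term vanishes by $H$ invariance and the second by momentum conservation. It follows that
\begin{equation}
Q_{ij}=\sum_ks_{ijk}\,w_{ij|k}
\end{equation}
for some local $w_{ij|k}$, antisymmetric in $ij$.

{\em Step 2: the charges can be removed everywhere.} For any totally antisymmetric local $\lambda_{ijk}$, the shift
\begin{equation}
v_{ij|k}\to v_{ij|k}+\lambda_{ijk}\,(s_{ij}-\tfrac13s_{ijk})
\end{equation}
preserves the Jacobi symmetry and drops out of Eq.~(\ref{eq:v}). It is the 4-pt BCJ relation. Put $\mu_{ij}=\sum_k\lambda_{ijk}$. By Eq.~(\ref{eq:sij}), the shift acts on $w$ as
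\begin{equation}
w_{ij|k}\to w_{ij|k}+\tfrac12\mu_{ij}-\tfrac13\lambda_{ijk}\ .
\end{equation}
The cyclic sum $W_{ijk}$ of $w_{ij|k}$ is totally antisymmetric, and it changes to
\begin{equation}
W-(1-\tfrac12\Delta)\lambda\ ,\qquad(\Delta\lambda)_{ijk}\equiv\mu_{ij}+\mu_{jk}+\mu_{ki}\ .
\end{equation}
Because $\sum_j\mu_{ij}=0$, we have $\sum_k(\Delta\lambda)_{ijk}=6\mu_{ij}$, and hence $\Delta^2=6\Delta$. The operator $1-\frac12\Delta$ therefore has the inverse $1-\frac14\Delta$.

Choosing $\lambda=W-\frac14\Delta W$ gives $w$ the Jacobi symmetry. We may then subtract $s_{ijk}w_{ij|k}$ from $v_{ij|k}$, which does not change $v$ on its pole. After this, $Q_{ij}=0$ identically.

{\em Step 3: vanishing charges give numerators.} For a tensor $v$ with the Jacobi symmetry, define
\begin{equation}
(\mathsf Dv)_{ij|kl}=v_{ij|k}-v_{ij|l}+v_{kl|i}-v_{kl|j}\ .
\end{equation}
This is antisymmetric in each pair and symmetric under the exchange of the pairs. Its cyclic sum over $ijk$ vanishes, since $v_{kl|i}-v_{il|k}=v_{ki|l}$. It therefore defines a linear function of the 4-pt graphs on $\{i,j,k,l\}$.

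Let $b_{ki}=\sum_lv_{kl|i}$. Antisymmetry gives $\sum_kb_{ki}=0$. Summing the Jacobi identity over $l$ gives $b_{ki}-b_{ik}=-Q_{ik}=0$. Using $Q=0$ once more, we find
\begin{equation}
\sum_l(\mathsf Dv)_{ij|kl}=3v_{ij|k}+v'_{ij|k}\ ,\quad v'_{ij|k}\equiv b_{ki}-b_{kj}\ .
\label{eq:Dv}
\end{equation}
The tensor $v'$ also has the Jacobi symmetry and vanishing charges, and $\sum_lv'_{kl|i}=5b_{ki}$. Applying Eq.~(\ref{eq:Dv}) to it gives $\sum_l\mathsf Dv'=8v'$. Consequently
\begin{equation}
\Gamma=\mathsf D\big(\tfrac13v-\tfrac1{24}v'\big)\quad\text{obeys}\quad\sum_l\Gamma_{ij|kl}=v_{ij|k}\ .
\label{eq:Gamma}
\end{equation}

Finally, let $\Gamma^{ab}$ be the part of $\Gamma$ on the four legs other than $a,b$, and form the dual amplitude
\begin{equation}
\sum_{a<b}s_{ab}\,E_{ab}[\Gamma^{ab}]\ .
\end{equation}
By Eq.~(\ref{eq:E}), a pair $\{a,b\}=L\setminus\{l\}$ contributes to the channel $L|R$ the residue
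\begin{equation}
\Pi_L\,\frac13\sum_{{\rm cyc}(ijk)}(s_{jk}-s_{ik})\,\Gamma_{ij|kl}\ .
\end{equation}
By Eq.~(\ref{eq:Gamma}), the three pairs in $L$ add up to $\Pi_Lr_R$. The pairs in $R$ give $\Pi_Rr_L$, and no other pair contributes. This is Eq.~(\ref{eq:target}), and the proof of Eq.~(\ref{eq:main}) is complete.

The result extends to corrections in both numerators. Replace $\bA_n$ by the amplitudes of any higher-derivative NGB theory that factorizes and obeys the BCJ relations, such as abelian $Z$ theory. Its 4-pt amplitude is $\varphi\,\bA_4$, where $\varphi$ is a symmetric power series in $s,t,u$ with $\varphi(0)=1$. Every 6-pt residue is then multiplied by $\varphi_L\varphi_R$. Both directions of the proof apply to $M_4/\varphi$, so the criterion becomes
\begin{equation}
M_4=\varphi\,\big(M_4^{(2)}+\kappa M_4^{\rm DBI}+stu\,P\big)\ .
\end{equation}

\section{Which operators are dual?}
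\label{sec:class}

We return to $\varphi=1$. At $\ordr(p^4)$, Eq.~(\ref{eq:main}) leaves only $M_4^{\rm DBI}$. On every irreducible symmetric coset, the only operator quartic in the currents that is dual at six points is therefore $T^{\mu\nu}g_{\mu\nu}$. By Eq.~(\ref{eq:tower}) it is dual at all multiplicities. Among the four numerators of Ref.~\cite{LY}, just the combination $2\fh_3-\fh_4$ identified in Ref.~\cite{LRY} survives. This remains true for the SO($N$) model and in $D=4$.

At $\ordr(p^{2k})$ with $k\ge3$, the single-trace soft blocks \cite{SB} are $u^{k-2j}(st)^j$ and the double-trace ones are $s^{k-2j}(tu)^j$, with $0\le j\le k/2$. When the trace structures are independent, the amplitudes that are dual at six points are spanned by the blocks with
\begin{equation}
0<j<k/2\ .
\end{equation}
Thus at most two blocks of each type fail at any order.

Through $\ordr(p^8)$ we can settle all multiplicities. At $\ordr(p^6)$, $P$ is a totally symmetric invariant tensor. At $\ordr(p^8)$ it is linear in $s,t$, with coefficients that have the symmetries of a curvature tensor. Since SO($N$) acts transitively on lines and on planes, there is one invariant in each case:
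\begin{align}
P&=\delta_{12}\delta_{34}+\delta_{13}\delta_{24}+\delta_{14}\delta_{23}\ ,\\
P&=s\,\delta_{12}\delta_{34}+u\,\delta_{13}\delta_{24}+t\,\delta_{14}\delta_{23}\ .
\end{align}
These are realized by Eq.~(\ref{eq:tower}) with $h(s)=s$ and $h(s)=s^2$.

For SU($N$), the invariants are spanned by single and double traces. Cyclic symmetry leaves one single-trace structure at each of the two orders, namely the symmetrized trace and $M_4^{(2)}$. These are realized by the $\alpha'^2$ and $\alpha'^3$ terms of the disk integrals.

{\em In the SU($N$) and SO($N$) models through $\ordr(p^8)$, a 4-pt correction therefore extends to a dual single insertion at all multiplicities if and only if it obeys Eq.~(\ref{eq:main}).} Table~\ref{tab:count} gives the counting.

\begin{table}[t]
\begin{tabular}{c|cc|cc}
\hline\hline
 & \multicolumn{2}{c|}{SU($N$)} & \multicolumn{2}{c}{SO($N$)}\\
 & \ all\ & \ dual\ & \ all\ & \ dual\ \\ \hline
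$\ordr(p^4)$ & 4 & 1 & 2 & 1\\
$\ordr(p^6)$ & 4 & 2 & 2 & 1\\
$\ordr(p^8)$ & 6 & 2 & 3 & 1\\
\hline\hline
\end{tabular}
\caption{Number of independent 4-pt amplitudes for $N\ge5$, and the number that extend to dual amplitudes at all multiplicities.\label{tab:count}}
\end{table}

The criterion also restricts ultraviolet completions. For unit vectors $X_1=X_2$ and $X_3=X_4$, Eq.~(\ref{eq:forward}) makes the elastic forward amplitude exactly $-\kappa t^2$. Consider a unitary tree-level completion whose forward amplitude is meromorphic and polynomially bounded. For large $m$, the coefficient of $t^{2m}$ is a sum of terms of one sign, one for each heavy state coupled to the two NGB's \cite{AADNR}. All these coefficients vanish here. Hence, if Eq.~(\ref{eq:dual}) holds at six points, no heavy state in such a completion couples to a pair of NGB's.

\section{Conclusion and Outlook}

We have reduced 6-pt flavor-kinematics duality in the \nlsm, at all orders in derivatives, to one condition on the forward 4-pt amplitude. The condition expresses the conservation of flavor and momentum, and it explains why the DBI operator is singled out at $\ordr(p^4)$. Every correction that vanishes in the forward limit is allowed. There is more freedom here than in the biadjoint bootstrap of Ref.~\cite{CEH}, because the \nlsm\ copy removes the two-particle poles, and the flavor numerators need not factorize on them.

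Eq.~(\ref{eq:main}) is necessary for duality at all multiplicities. Beyond six points we have proved sufficiency only for single insertions, in the cases of Sects.~\ref{sec:alln} and \ref{sec:class}. Whether eight or more legs impose new conditions remains open. In the SU($N$) and SO($N$) models, the first place where this can happen for a single insertion is $\ordr(p^{10})$.

\begin{thebibliography}{99}
\bibitem{GML} M.~Gell-Mann and M.~L\'evy, Nuovo Cim. {\bf 16}, 705 (1960).
\bibitem{CCWZ} S.~Coleman, J.~Wess and B.~Zumino, Phys. Rev. {\bf 177}, 2239 (1969); C.~G.~Callan, S.~Coleman, J.~Wess and B.~Zumino, Phys. Rev. {\bf 177}, 2247 (1969).
\bibitem{BCJ} Z.~Bern, J.~J.~M.~Carrasco and H.~Johansson, arXiv:0805.3993.
\bibitem{ChenDu} G.~Chen and Y.-J.~Du, arXiv:1311.1133.
\bibitem{DuFu} Y.-J.~Du and C.-H.~Fu, arXiv:1606.05846.
\bibitem{CheungShen} C.~Cheung and C.-H.~Shen, arXiv:1612.00868.
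\bibitem{EHJP} H.~Elvang, M.~Hadjiantonis, C.~R.~T.~Jones and S.~Paranjape, arXiv:1806.06079.
\bibitem{CPT} M.~Carrillo Gonz\'alez, R.~Penco and M.~Trodden, arXiv:1908.07531.
\bibitem{CMS} J.~J.~M.~Carrasco, C.~R.~Mafra and O.~Schlotterer, arXiv:1608.02569.
\bibitem{BKOPT} T.~V.~Brown, K.~Kampf, U.~Oktem, S.~Paranjape and J.~Trnka, arXiv:2305.05688.
\bibitem{CRYZ} J.~J.~M.~Carrasco, L.~Rodina, Z.~Yin and S.~Zekioglu, arXiv:1910.12850.
\bibitem{LY} I.~Low and Z.~Yin, arXiv:1911.08490.
\bibitem{LRY} I.~Low, L.~Rodina and Z.~Yin, arXiv:2009.00008.
\bibitem{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, arXiv:1412.3479.
\bibitem{CEH} A.~S.-K.~Chen, H.~Elvang and A.~Herderschee, arXiv:2212.13998.
\bibitem{Sheng} J.~Sheng, arXiv:2609.25025.
\bibitem{Sung} I.~Sung, arXiv:2609.29919.
\bibitem{MS} S.~Mizera and B.~Skrzypek, arXiv:1809.02096.
\bibitem{DDM} V.~Del Duca, L.~J.~Dixon and F.~Maltoni, arXiv:hep-ph/9910563.
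\bibitem{Weinberg} S.~Weinberg, Phys. Rev. {\bf 135}, B1049 (1964).
\bibitem{CM} S.~Coleman and J.~Mandula, Phys. Rev. {\bf 159}, 1251 (1967).
\bibitem{NPSW} D.~Nandan, J.~Plefka, O.~Schlotterer and C.~Wen, arXiv:1607.05701.
\bibitem{DFT} Y.-J.~Du, B.~Feng and F.~Teng, arXiv:1708.04514.
\bibitem{CheungMangan} C.~Cheung and J.~Mangan, arXiv:2108.02276.
\bibitem{MSS} C.~R.~Mafra, O.~Schlotterer and S.~Stieberger, arXiv:1106.2646.
\bibitem{BSS} J.~Broedel, O.~Schlotterer and S.~Stieberger, arXiv:1304.7267.
\bibitem{BSST} J.~Broedel, O.~Schlotterer, S.~Stieberger and T.~Terasoma, arXiv:1304.7304.
\bibitem{MafraSchl} C.~R.~Mafra and O.~Schlotterer, arXiv:1609.07078.
\bibitem{DuTeng} Y.-J.~Du and F.~Teng, arXiv:1703.05717.
\bibitem{SB} I.~Low and Z.~Yin, arXiv:1904.12859.
\bibitem{AADNR} A.~Adams, N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis and R.~Rattazzi, arXiv:hep-th/0602178.
\end{thebibliography}

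\end{document}
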